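\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{result}{Main Result}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1.}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ztwo}{\Z/2\Z}
\newcommand{\tri}{\mathfrak{T}}
\newcommand{\ty}{\operatorname{TY}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\inv}{|M|_{\ty(A,\chi,\nu)}}

\begin{document}

\title[Tambara-Yamagami invariants by Euclid's algorithm]{Computing Tambara-Yamagami invariants of 3-manifolds with Euclid's algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The state sum invariants of 3-manifolds defined by Tambara-Yamagami categories are hard to compute in general. Nevertheless, Delaney, Maria and Samperton proved that for a fixed category they can be computed in $O(2^{\beta_1}n^3)$ operations and $O(n^2)$ memory words, where $n$ is the number of tetrahedra and $\beta_1$ is the first Betti number with $\Ztwo$ coefficients. Their proof draws on homotopy quantum field theory and on the classification of quadratic forms on finite abelian groups.

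We give a short, self-contained proof that needs neither. Each $\Ztwo$ cohomology class contributes the Gauss sum of an explicit quadratic form with integer coefficients. Euclid's algorithm makes this form tridiagonal, after which its variables can be summed out one at a time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quantum invariants of 3-manifolds are defined by finite formulas with exponentially many terms, and it is rare that the terms can be collected efficiently. When they can, one would like the reason to be as plain as possible. This article gives a plain reason for one family of invariants.

The \emph{Turaev-Viro-Barrett-Westbury (TVBW) state sum} \cite{TV92,BW96} turns a spherical fusion category $\mathcal{C}$ into an invariant $|M|_{\mathcal{C}}$ of closed oriented 3-manifolds. We consider the \emph{Tambara-Yamagami categories} $\ty(A,\chi,\nu)$, which are built from a finite abelian group $A$, a bicharacter $\chi$ and a scalar $\nu=\pm|A|^{-1/2}$ \cite{TY98}. By Galindo's dichotomy theorem \cite{Gal26}, their invariants are $\#\mathsf{P}$-hard whenever $A\neq0$. The hardness disappears, however, if one bounds $\beta_1=\dim H^1(M;\Ztwo)$. Maria and Spreer \cite{MS20} discovered this for the Turaev-Viro invariant $\operatorname{TV}_4$, and Delaney, Maria and Samperton \cite{DMS25} established it for the whole family. It is their theorem that we prove again, with the same bounds.

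\begin{result}[Informal; see Theorem~\ref{thm:main}]
For each Tambara-Yamagami category, $\inv$ can be computed from a triangulation of $M$ at a cubic cost per element of $H^1(M;\Ztwo)$.
\end{result}

We keep the plan of \cite{DMS25}: sort the terms of the state sum by $\Ztwo$-valued cocycles, recognize each part as a Gauss sum, and evaluate one part per cohomology class. Our version of this plan is the formula
\begin{equation}\label{eq:main}
\inv=2^{-\beta_0}\sum_{[\alpha]\in H^1(M;\Ztwo)}\varepsilon(\alpha)\,|A|^{-\#K_\alpha/2}\,G(q_\alpha).
\end{equation}
Here $\beta_0$ is the number of components of $M$, $\varepsilon(\alpha)$ is a sign, $\#K_\alpha$ is the number of simplices on which $\alpha$ vanishes, and $G(q_\alpha)$ is the Gauss sum of an \emph{integer} quadratic form that is read off the triangulation. The proof departs from that of \cite{DMS25} in three places.

\begin{enumerate}
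\item \emph{No subgroup is computed.} In \cite{DMS25} the Gauss sum runs over the group of admissible colorings, which is found by a Smith normal form and then split into primary summands. We impose admissibility with one extra variable per face, so the sum runs over a full power $A^N$ (Section~\ref{ss:gauss}).

\item \emph{No form is classified.} In \cite{DMS25} the radical of the form is dealt with first. The rest is decomposed into Wall's irreducible forms \cite{Wal63} by the method of Basak and Johnson \cite{BJ15}, with separate rules at the prime $2$, and their Gauss sums are taken from a table. We observe that there is no need to diagonalize. Every integer form can be made \emph{tridiagonal} by Euclid's algorithm, and then its Gauss sum is a product of matrices of size $|A|$ (Appendix~\ref{sec:euclid}). Primes, radicals and closed formulas for Gauss sums play no role.

\item \emph{No field theory is used.} In \cite{DMS25} the passage from cocycles to cohomology classes is quoted from Turaev and Virelizier \cite[Thm.~7.1]{TV12}. We prove it by a short computation on the link of a vertex (Section~\ref{ss:classes}).
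\end{enumerate}

The individual tools are old. Tridiagonal reduction of integer forms is classical; see Newman \cite{New72,New94}. Summing along a path is the transfer matrix method, and our computation on the link is a version of Kramers-Wannier duality; both go back to \cite{KW41}, and \v{S}evera \cite{Sev02} gives a topological account of the duality in terms of two-colored surfaces. Cai, Chen, Lipton and Lu \cite{CCLL10} evaluate multivariable Gauss sums over $\Z/r\Z$ in polynomial time by a case analysis that treats odd moduli and powers of $2$ separately and uses Gauss's formula in one variable. Their subroutine and that of \cite{DMS25} scale better than ours with the order of the group, since ours is polynomial in $|A|$ rather than in $\log|A|$. This has no bearing on the theorem, in which $A$ is fixed.

Beyond the definition of the invariant, we assume only textbook algebraic topology \cite{Hat02}.

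\section{Background}

The data $A,\chi,\nu$ are fixed throughout, and implied constants may depend on them. We put
\[
d=|A|^{1/2},\qquad \sigma=\nu d\in\{\pm1\},\qquad \zeta=\exp(2\pi i/|A|).
\]
All computations are exact. Long integers occupy several memory words, and arithmetic on them is charged accordingly.

\subsection{Gauss sums of integer quadratic forms}

The bicharacter $\chi\colon A\times A\to U(1)$ is symmetric, multiplicative in each argument, and non-degenerate. Its values are powers of $\zeta$, and non-degeneracy gives
\begin{equation}\label{eq:orth}
\sum_{y\in A}\chi(y,x)=\begin{cases}|A|&\text{if }x=0,\\0&\text{otherwise.}\end{cases}
\end{equation}
For a polynomial $q=\sum_{1\le i\le j\le N}q_{ij}X_iX_j$ with integer coefficients, define
\[
\chi_q(x)=\prod_{i\le j}\chi(x_i,x_j)^{q_{ij}}\quad(x\in A^N),\qquad\qquad G(q)=\sum_{x\in A^N}\chi_q(x).
\]
We call $G(q)$ the \emph{Gauss sum} of $q$. It depends on the coefficients only modulo $|A|$.

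\begin{theorem}\label{thm:gauss}
Given the coefficients of $q$ modulo $|A|$, one can compute $G(q)$ deterministically in $O(N^3)$ operations and $O(N^2)$ memory words. The output is a combination of $1,\zeta,\dots,\zeta^{|A|-1}$ with integer coefficients of $O(N)$ bits.
\end{theorem}

The proof is in Appendix~\ref{sec:euclid}.

\subsection{Triangulations and cochains}

Let $\tri$ be a simplicial triangulation of a closed oriented 3-manifold $M$, with $n$ tetrahedra and vertex set $V$.\footnote{A generalized triangulation becomes simplicial after two barycentric subdivisions, which multiply $n$ by a constant.} We fix a total order on $V$, as in \cite{BW96}, and direct each edge towards its larger end. For a complex $K$ we write $\#K$ for its number of simplices and $\eu(K)$ for its Euler characteristic. Recall that $\eu(\tri)=0$ and that every vertex link is a 2-sphere.

An $A$-valued 1-cochain $a$ is a function on oriented edges with $a(wu)=-a(uw)$. It is a cocycle if it sums to zero around each triangle. A \emph{potential} for $a$ is a function $\varphi$ on vertices with $a(uw)=\varphi(w)-\varphi(u)$ on each edge. A potential exists if and only if $a$ vanishes on all integral 1-cycles. In that case there are $|A|^c$ potentials, where $c$ is the number of components of the complex.

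\subsection{The Tambara-Yamagami state sum}\label{ss:def}

A \emph{coloring} $\theta$ labels each edge by an element of $A$ or by an extra symbol $m$. It is \emph{admissible} if on each face $u<v<w$ either exactly two edges are labeled $m$, or none is and $\theta(uw)=\theta(uv)+\theta(vw)$. Given an admissible coloring, an edge has weight $d$ if it is labeled $m$, and a face has weight $d$ if it has two edges labeled $m$. All other edges and faces have weight $1$.

Name the vertices of a tetrahedron $0<1<2<3$. If this order agrees with the orientation of $M$, its weight is given by the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l}
\text{edges labeled }m&\text{weight}\\\hline
\text{none}&1\\
\text{the three edges at one vertex}&d\\
\text{all but }01\text{ and }23&d\,\chi(\theta(01),\theta(23))\\
\text{all but }03\text{ and }12&d\,\chi(\theta(03),\theta(12))\\
\text{all but }02\text{ and }13&\sigma d\,\overline{\chi(\theta(02),\theta(13))}
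\end{array}
\]
If the order disagrees with the orientation, the weight is the complex conjugate.\footnote{These are the weights defined from the $F$-symbols in Appendix~B of the arXiv version of \cite{DMS25}. The summary table there prints $\nu^{-1}$ in place of $\nu$ in the negatively oriented last case. That weight is defined through the inverse of the matrix $(\nu\overline{\chi(a,b)})$, which is $(\nu\chi(a,b))$ by \eqref{eq:orth}.} A tetrahedron in one of the last three rows is called a \emph{quad}. Writing $|s|_\theta$ for the weight of a simplex $s$, the invariant is
\begin{equation}\label{eq:def}
\inv=(2|A|)^{-|V|}\sum_{\theta\text{ admissible}}\ \prod_{\text{edges }e}|e|_\theta\prod_{\text{faces }f}|f|_\theta^{-1}\prod_{\text{tetrahedra }t}|t|_\theta .
\end{equation}

\section{From the state sum to one Gauss sum per cohomology class}

Our goal is the following statement.

\begin{theorem}[{\cite[Thm.~3.1]{DMS25}}]\label{thm:main}
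Fix $\ty(A,\chi,\nu)$. From a triangulation with $n$ tetrahedra of a closed oriented 3-manifold $M$, the exact value of $\inv$ can be computed deterministically in $O(2^{\beta_1}n^3)$ operations and $O(n^2)$ memory words.
\end{theorem}

This section establishes formula \eqref{eq:main}, and Section~\ref{sec:algorithm} turns it into an algorithm.

\subsection{Admissible colorings are cocycles on a subcomplex}

Each face of an admissible coloring has an even number of edges labeled $m$. These edges are therefore the support of a cocycle $\alpha\in Z^1(\tri;\Ztwo)$. Given such a cocycle, let $K_\alpha$ be the subcomplex formed by the simplices on all of whose edges $\alpha$ vanishes. It contains every vertex. The admissible colorings that give rise to $\alpha$ are exactly the cocycles $a\in Z^1(K_\alpha;A)$, extended by $m$ to the other edges.

The quads are determined by $\alpha$. Name the vertices of a quad $t$ so that its edges in $K_\alpha$ are $uu'$ and $ww'$, and so that $(u,u',w,w')$ is positively oriented. Put
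\[
\chi_t(a)=\chi\bigl(a(uu'),a(ww')\bigr).
\]
This does not depend on the naming, because $\chi(x,y)=\chi(y,x)=\chi(-x,-y)$. Define the \emph{partial state sum} and the \emph{sign} of $\alpha$ by
\[
W(\alpha)=d^{\eu(K_\alpha)}\sum_{a\in Z^1(K_\alpha;A)}\ \prod_{\text{quads }t}\chi_t(a),
\qquad\qquad
\varepsilon(\alpha)=\sigma^{\langle\alpha\cup\alpha\cup\alpha,[M]\rangle}.
\]
The exponent of $\sigma$ is the number, modulo $2$, of tetrahedra $0<1<2<3$ with $\alpha(01)=\alpha(12)=\alpha(23)=1$. Being a cup product, it depends only on the cohomology class of $\alpha$.

\begin{lemma}\label{lem:split}
We have $\displaystyle\inv=(2|A|)^{-|V|}\sum_{\alpha\in Z^1(\tri;\Ztwo)}\varepsilon(\alpha)W(\alpha)$.
\end{lemma}

\begin{proof}
Consider the term of \eqref{eq:def} indexed by $\alpha$ and $a$. Each edge, face and tetrahedron outside $K_\alpha$ contributes a factor $d$, $d^{-1}$ and $d$, respectively. Together these give $d^{\eu(K_\alpha)-\eu(\tri)}=d^{\eu(K_\alpha)}$. The tetrahedra in the last row of the table are those with $\alpha(01)=\alpha(12)=\alpha(23)=1$, so the factors $\sigma$ multiply to $\varepsilon(\alpha)$. Finally, the orders $(0,1,2,3)$ and $(0,3,1,2)$ are even and $(0,2,1,3)$ is odd. Hence the remaining factor of a quad $t$ is $\chi_t(a)$ in all three rows and for both orientations.
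\end{proof}

\subsection{Each partial state sum is the Gauss sum of an integer form}\label{ss:gauss}

Take a variable $X_{uw}$ for each edge $u<w$ of $K_\alpha$, with the convention $X_{wu}=-X_{uw}$, and a variable $Y_f$ for each face $f$ of $K_\alpha$. With the vertices of each quad named as above, set
\begin{equation}\label{eq:q}
q_\alpha=\sum_{\text{quads}}X_{uu'}X_{ww'}\ +\sum_{\substack{f=(u<v<w)\\ \text{face of }K_\alpha}}Y_f\,(X_{uv}+X_{vw}+X_{wu}).
\end{equation}
This form has $O(n)$ variables and $O(n)$ monomials.

\begin{lemma}\label{lem:multiplier}
We have $W(\alpha)=|A|^{|V|}\,d^{-\#K_\alpha}\,G(q_\alpha)$.
\end{lemma}

\begin{proof}
Let $k_j$ be the number of $j$-simplices of $K_\alpha$. In $G(q_\alpha)$, sum over the face variables first. By \eqref{eq:orth}, this gives a factor $|A|^{k_2}$ if the edge variables form a cocycle, and $0$ otherwise. Thus $W(\alpha)=d^{\eu(K_\alpha)-2k_2}G(q_\alpha)$, and $\eu(K_\alpha)-2k_2=k_0-k_1-k_2-k_3=2|V|-\#K_\alpha$.
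\end{proof}

\subsection{Partial state sums depend only on the cohomology class}\label{ss:classes}

\begin{theorem}\label{thm:classes}
If $\alpha$ and $\alpha'$ are cohomologous, then $W(\alpha)=W(\alpha')$.
\end{theorem}

This comes down to an identity on the 2-sphere. Let $L$ be an oriented simplicial 2-sphere. Divide its vertices into two sets, possibly empty, and let $L_0$ and $L_1$ be the full subcomplexes they span. Let $a$ be an $A$-valued 1-cocycle on $L_0\sqcup L_1$. For $i=0,1$, define
\[
P_i(\varphi)=\prod_{(u,w,w')}\chi\bigl(\varphi(u),a(ww')\bigr),\qquad\qquad \Phi_i(a)=\sum_{\varphi}P_i(\varphi).
\]
The product is over the positively oriented triangles $(u,w,w')$ with $u\in L_i$ and $w,w'\in L_{1-i}$. The sum is over the potentials $\varphi$ for $a$ on $L_i$.

\begin{lemma}\label{lem:sphere}
We have $d^{-\eu(L_0)}\Phi_0(a)=d^{-\eu(L_1)}\Phi_1(a)$.
\end{lemma}

\begin{proof}
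Suppose first that $a$ has potentials $\varphi_0$ on $L_0$ and $\varphi_1$ on $L_1$. Call an edge $uw$ \emph{mixed} if $u\in L_0$ and $w\in L_1$. Write $a$ in terms of the potentials and expand the quotient $P_0(\varphi_0)/P_1(\varphi_1)$. There is one factor $\chi(\varphi_0(u),\varphi_1(w))^{\pm1}$ for each mixed edge $uw$ and each triangle containing it. The exponent is $+1$ exactly when the boundary of the triangle runs from $w$ to $u$. The two triangles at an edge traverse it in opposite directions, so the quotient is $1$.

Since $\varphi_0$ and $\varphi_1$ were arbitrary, all terms of both sums have a common value $P$. Thus $\Phi_i(a)=d^{2c_i}P$, where $c_i$ is the number of components of $L_i$. In each triangle with two mixed edges, join their midpoints. This draws disjoint circles on $L$, say $\ell$ of them. They cut $L$ into two planar surfaces, which deformation retract onto $L_0$ and $L_1$ and have $\ell$ boundary circles each. Hence $\eu(L_i)=2c_i-\ell$, and both sides of the identity equal $d^{\ell}P$.

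In the remaining case we may assume by symmetry that $a$ has no potential on $L_1$. Then $\Phi_1(a)=0$, and $a(z)\ne0$ for some integral 1-cycle $z$ in $L_1$. As $L$ is a sphere, $z$ is the boundary of an integer combination $C$ of positively oriented triangles. Since $z$ avoids $L_0$, all triangles at a vertex $u\in L_0$ have the same coefficient $k(u)$ in $C$, and $k$ is constant on each component of $L_0$. Extend $a|_{L_1}$ by zero to all edges of $L$, and evaluate it on $z=\partial C$ one triangle at a time. Only the triangles occurring in $P_0$ contribute, so
\[
a(z)=\sum_{(u,w,w')}k(u)\,a(ww').
\]
Choose $g\in A$ with $\chi(g,a(z))\ne1$. The shift $\varphi\mapsto\varphi+kg$ permutes the potentials on $L_0$ and multiplies each $P_0(\varphi)$ by $\chi(g,a(z))$. Therefore $\Phi_0(a)=0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
It suffices to treat the case where $\alpha'$ is obtained by changing $\alpha$ on all edges at one vertex $v$. Let $L$ be the link of $v$, oriented so that $(u,w,w')$ is positive when $(v,u,w,w')$ is. Let $L_i$ be the full subcomplex of $L$ on the vertices $u$ with $\alpha(vu)=i$, and let $K$ consist of the simplices of $K_\alpha$ not containing $v$. Since $\alpha$ is a cocycle, $K\cap L=L_0\sqcup L_1$, and $K_\alpha$ is the union of $K$ with the cone $v*L_0$. In particular,
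\[
\eu(K_\alpha)=\eu(K)+1-\eu(L_0).
\]
To extend a cocycle $a$ from $K$ to $K_\alpha$ is to choose a potential $\varphi(u)=a(vu)$ for $a$ on $L_0$. The quads containing $v$ are the tetrahedra $(v,u,w,w')$ with $u\in L_0$ and $w,w'\in L_1$, and their factors multiply to $P_0(\varphi)$. Hence
\[
W(\alpha)=d^{\eu(K)+1}\sum_{a\in Z^1(K;A)}d^{-\eu(L_0)}\Phi_0(a)\prod_{\text{quads }t\not\ni v}\chi_t(a).
\]
Replacing $\alpha$ by $\alpha'$ exchanges $L_0$ and $L_1$, and changes neither $K$ nor the last product. Lemma~\ref{lem:sphere} finishes the proof.
\end{proof}

Each cohomology class contains $2^{|V|-\beta_0}$ cocycles, and both $\varepsilon$ and $W$ are constant on it. Substituting Lemma~\ref{lem:multiplier} into Lemma~\ref{lem:split} therefore gives \eqref{eq:main}, for any choice of representatives.

\section{The fixed parameter algorithm}\label{sec:algorithm}

The algorithm evaluates \eqref{eq:main} term by term, over a common denominator.

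\begin{enumerate}
\item By Gaussian elimination over $\Ztwo$, find a basis of the coboundaries $B^1(\tri;\Ztwo)$ and complete it to a basis of $Z^1(\tri;\Ztwo)$ with cocycles $\alpha_1,\dots,\alpha_{\beta_1}$. Put $\beta_0=|V|-\dim B^1(\tri;\Ztwo)$ and $S=0$.
\item For each of the $2^{\beta_1}$ linear combinations $\alpha$ of these cocycles, in turn:
\begin{enumerate}
\item read off $\varepsilon(\alpha)$, $\#K_\alpha$ and the form $q_\alpha$ of \eqref{eq:q};
\item compute $G(q_\alpha)$ by Theorem~\ref{thm:gauss};
\item add $\varepsilon(\alpha)\,d^{\#\tri-\#K_\alpha}\,G(q_\alpha)$ to $S$.
\end{enumerate}
\item Return $S/(2^{\beta_0}d^{\#\tri})$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The output is correct by \eqref{eq:main}. Step (1) works on matrices with $O(n)$ rows and columns, so it takes $O(n^3)$ operations and $O(n^2)$ words. For one $\alpha$, forming the combination and carrying out (a) take $O(n^2)$ operations, and (b) takes $O(n^3)$ operations and $O(n^2)$ words.

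Store $S$ and its summands as integer combinations of the numbers $\zeta^j$ and $d\zeta^j$, for $0\le j<|A|$. As $\#\tri$ and $\beta_1$ are $O(n)$, all coefficients have $O(n)$ bits. Step (c) consists of $O(n)$ multiplications by $d$ and one signed addition, so it takes $O(n^2)$ operations. The same workspace serves for every $\alpha$. The totals are $O(2^{\beta_1}n^3)$ operations and $O(n^2)$ words.
\end{proof}

\appendix

\section{Evaluating Gauss sums with Euclid's algorithm}\label{sec:euclid}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Since $\chi$ is symmetric and multiplicative in each argument, $\chi_{q\circ U}(x)=\chi_q(Ux)$ for every integer $N\times N$ matrix $U$. If $\det U=\pm1$, then $U$ permutes $A^N$, so $G(q\circ U)=G(q)$. We may therefore make such substitutions freely, reducing all coefficients to $\{0,\dots,|A|-1\}$ after each one.

\paragraph{Making the form tridiagonal}
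For $i=1,\dots,N-2$, and for $k=i+2,\dots,N$, repeat the following until $q_{ik}=0$: put $r=\lfloor q_{i,i+1}/q_{ik}\rfloor$ and make the simultaneous substitution
\[
(X_{i+1},\,X_k)\longleftarrow(X_k,\ X_{i+1}-rX_k),
\]
which has determinant $-1$. It replaces the pair $(q_{i,i+1},q_{ik})$ by $(q_{ik},\,q_{i,i+1}-rq_{ik})$. This is one step of Euclid's algorithm, so the loop stops after fewer than $|A|$ steps.

The other coefficients $q_{ij}$ do not change. Neither do the terms containing $X_h$ with $h<i$, because by induction $X_h$ is multiplied only by variables of index at most $h+1\le i$. At the end, $q_{ik}=0$ whenever $k\ge i+2$. There are $O(N^2)$ substitutions, and each updates in place the $O(N)$ coefficients that involve $X_{i+1}$ or $X_k$. The cost is $O(N^3)$ operations and $O(N^2)$ words.

\paragraph{Summing along the path}
Each variable now interacts only with its two neighbors. Summing out $x_1,x_2,\dots$ in order gives $G(q)=\sum_{y\in A}f_N(y)$, where
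\[
f_1(y)=\chi(y,y)^{q_{11}},\qquad
f_i(y)=\chi(y,y)^{q_{ii}}\sum_{x\in A}\chi(x,y)^{q_{i-1,i}}f_{i-1}(x)\quad(2\le i\le N).
\]
Each $f_i(y)$ is a sum of $|A|^{i-1}$ powers of $\zeta$, and we store how often each of $1,\zeta,\dots,\zeta^{|A|-1}$ occurs. These counts have $O(N)$ bits, and multiplication by a value of $\chi$ shifts them cyclically. The whole recurrence thus takes $O(N)$ additions and copies of $O(N)$-bit integers, that is, $O(N^2)$ operations.
\end{proof}

\end{document}
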